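\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ho}{\mathcal{H}olieb}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\dGC}{\mathsf{dGC}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Pol}{\mathsf{L}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tR}{\widetilde{R}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Derivations of the wheeled properad of strongly homotopy Lie bialgebras via a Koszul retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

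\begin{document}

\begin{abstract}
O.~Frost computed the two derivation complexes of the wheeled properad $\Ho_{p,q}^\circlearrowleft$ in terms of directed Kontsevich graph complexes, and found two copies of the Grothendieck--Teichm\"uller Lie algebra in degree zero for $p=q=1$. We give a short proof of these results. After a change of basis, the derivation complex is dual to a complex of graphs decorated by polynomials in two variables. That complex is a retract of the one decorated by the Koszul resolution of two points in the plane. This replaces all the computations with trees in the original proof.
\end{abstract}
\maketitle

\section{Introduction and outline}

\subsection{Introduction}
Drinfeld's Lie bialgebras \cite{D} are governed up to homotopy by a free dg properad $\Ho=\Ho_{1,1}$, which has degree shifted variants $\Ho_{p,q}$ for all $p,q\in\mathbb Z$. Merkulov and Willwacher \cite{MW} expressed the derivations of $\Ho_{p,q}$ through the Kontsevich graph complex $\GC_{p+q}$. By a theorem of Willwacher \cite{W}, $H^0(\GC_2)$ is the Grothendieck--Teichm\"uller Lie algebra $\grt=\grt_1$.

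In finite dimensions one can also take traces, and the relevant object is the wheeled closure $\Ho_{p,q}^\circlearrowleft$. It has two derivation complexes. The full complex $\Der$ allows deformations by operations with no inputs or no outputs, and its subcomplex $\Der^+$ forbids them. Both split according to the loop number $b$. The part $b=0$ contains no wheels and is covered by \cite{MW}. The rest was computed by Frost \cite{F1}, whose results we now state.

Put $k=p+q+1$. Let $\dGC_k$ be the directed graph complex in loop numbers $b\geq2$. Let $\dGC_k^s$ and $\dGC_k^t$ be its subcomplexes of graphs having a source, respectively a target, and put $\dGC_k^\circlearrowleft=\dGC_k/(\dGC_k^s+\dGC_k^t)$.

\begin{theorem}[Theorem 1]\label{thm:1}
There is a quasi-isomorphism $\dGC_k\oplus\dGC_k^\circlearrowleft\to\Der_{b\geq2}(\Ho_{p,q}^\circlearrowleft)$.
\end{theorem}

For a chain map $P:X\to Y$, let $\Fib(P)=X\oplus Y[-1]$ with differential $(\alpha,\beta)\mapsto(d\alpha,-P\alpha-d\beta)$. This is the shifted mapping cone denoted by $Cone(P)[1]$ in \cite{F1}. It is an extension of $X$ by the subcomplex $Y[-1]$.

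\begin{theorem}[Theorem 2]\label{thm:2}
Let $P:\dGC_k\to\dGC_k/\dGC_k^s\oplus\dGC_k/\dGC_k^t$ be the projection. There is a quasi-isomorphism $\Fib(P)\to\Der^+_{b\geq2}(\Ho_{p,q}^\circlearrowleft)$.
\end{theorem}

\begin{theorem}[Theorem 3]\label{thm:3}
There are isomorphisms of vector spaces
\[
H^0(\Der^+_{b\geq2}(\Ho_{1,1}^\circlearrowleft))\cong H^{-1}(\dGC_3/\dGC_3^s)\oplus H^{-1}(\dGC_3/\dGC_3^t)\cong\grt\oplus\grt .
\]
\end{theorem}

\begin{proposition}\label{prop:one}
In loop number one,
\[
H(\Der_{b=1})\cong\bigoplus_{\substack{i\geq1\\ i\equiv2k+1\ (4)}}\K[k-i],\qquad
H(\Der^+_{b=1})\cong\bigoplus_{\substack{i\geq1\\ i\equiv2k+1\ (4)}}\K[k-1-i]\ \oplus\bigoplus_{\substack{i\geq1\\ i\equiv2k+3\ (4)}}\K[k-1-i]^{2}.
\]
\end{proposition}

The proof in \cite{F1} first removes the trees hanging from a graph. This takes two rounds of nested filtrations, one for incoming and one for outgoing trees. It then passes through complexes with four, three and one kind of vertex, and ends with another computation on trees. The sequel \cite{F2} uses the same two rounds. An undirected analogue is due to Turchin and Willwacher \cite{TW1}; see also the account by Tomorad and \v Zivkovi\'c \cite[Section 3]{TZ}. There too the first step is to compute the cohomology of a complex of trees.

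The purpose of this paper is to prove the four statements without computing any complex of trees. We work with the predual of $\Der$ and record the hairs at a vertex by a monomial in $\K[x,y]$. There are three steps.
\begin{enumerate}
\item A change of basis at the univalent vertices absorbs the part of the differential that acts on hairs. Only edge contraction is left.
\item The polynomials $x(y-1)$ and $y(x-1)$ cut out the two points $(0,0)$ and $(1,1)$, and both may decorate a univalent vertex. Such a vertex behaves as a Koszul generator. Our complex is therefore a retract of the complex decorated by the Koszul resolution, and $\K[x,y]$ can be replaced by $\K\times\K$.
\item Graphs decorated by $\K\times\K$ are two-coloured, and only those of a single colour contribute. The two colours give the two summands in Theorem 1.
\end{enumerate}
The same argument in one variable then gives Theorem 2.

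To our knowledge steps (1) and (2) are new. The view of hairy graphs as decorated graphs is taken from \cite{CKV,TW2}. Step (3) is a directed form of the last step of \cite{TW1,TZ}, combined with the usual removal of passing vertices \cite{W,Z}. The maps that attach hairs in all possible ways appear in \cite{MW,AM,F1}. Lemmas \ref{lem:polygons} and \ref{lem:tadpoles} are variants of standard arguments from \cite{W}, and Theorem 3 is deduced from Theorem 2 as in \cite{F1}. That deduction is the only place where we quote results on graph cohomology. No lemma of \cite{F1} is used.

\subsection{Outline}
Section 2 recalls the derivation complexes. Section 3 defines graph complexes decorated by an algebra. Sections 4 and 5 carry out steps (1)--(3). In Section 6 we deduce the statements above.

\subsection{Notation}
The field $\K$ has characteristic zero, and $V[j]^i=V^{i+j}$. The dual of a chain complex $V$ is the cochain complex $V^*$. Graphs are finite, connected and directed, and have at least one vertex. Multiple edges and tadpoles are allowed. A graph with $v$ vertices and $e$ edges has loop number $b=e-v+1$. \emph{We fix $b\geq1$ and work in that loop number}; the complexes in Theorems 1--3 are the products over $b\geq2$.

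Hairs do not count as edges. A vertex is a \emph{source} if no edge enters it, a \emph{target} if no edge leaves it, and a \emph{leaf} if it is univalent. It is \emph{passing} if it is bivalent and is neither a source nor a target. Every leaf is a source or a target. Since $b\geq1$, there are no isolated vertices and no two leaves are adjacent.

\section{Deformation complexes of $\Ho_{p,q}^\circlearrowleft$}

\subsection{The properads}
Let $\Ho^\bullet_{p,q}$ be the free properad on corollas $c_{m,n}$ with $m\geq0$ out-hairs and $n\geq0$ in-hairs. To fix signs, regard $c_{m,n}$ as a graded commutative word consisting of a vertex $u$ of degree $k$, of $m$ outgoing half-edges of degree $-p$, and of $n$ incoming half-edges of degree $-q$. Thus $c_{m,n}$ has degree $1+p(1-m)+q(1-n)$ and spans $sgn_m^{\otimes|p|}\otimes sgn_n^{\otimes|q|}$, and an edge has degree $1-k$. The differential $d$ replaces the letter $u$ by the word $a\,w\,u$, where $w$ is a new vertex and $a:u\to w$ is a new edge, and sums over all distributions of the hairs between $u$ and $w$.

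Call $c_{m,n}$ \emph{admissible} if $m,n\geq1$ and $m+n\geq3$. The dg properad $\Ho_{p,q}$ is the quotient of $\Ho^\bullet_{p,q}$ by the corollas that are not admissible. Its wheeled closure \cite{MMS} is spanned by \emph{admissible hairy graphs}: graphs with labelled hairs, possibly with directed cycles, in which every vertex together with its edges and hairs is an admissible corolla.

\subsection{The complexes $\Der$ and $\Der^+$}
\begin{definition}
The complex $\Der=\Der(\Ho_{p,q}^\circlearrowleft)$ consists of the derivations along the projection $\Ho^{\bullet\circlearrowleft}_{p,q}\to\Ho^\circlearrowleft_{p,q}$, completed by loop number, with differential
\[
\delta D=d\circ D-(-1)^{|D|}D\circ d .
\]
The subcomplex $\Der^+$ consists of the derivations that vanish on all $c_{m,n}$ with $mn=0$.
\end{definition}

A derivation is the same as a family of equivariant values $D(c_{m,n})\in\Ho^\circlearrowleft_{p,q}(m,n)$. We write $\Der_b$ and $\Der_b^+$ for the parts where these values have loop number $b$.

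\section{Graph complexes}

\subsection{Contraction of edges}
An \emph{ordering} of a graph $\Gamma$ is a word listing its vertices and edges. Words are subject to the Koszul sign rule, with vertices of degree $k$ and edges of degree $1-k$. The degree of $\Gamma$ is
\[
|\Gamma|=k(v-1)+(1-k)e=v-1+(1-k)b .
\]
For an edge $a:u\to w$ with $u\neq w$, write the ordering as $a\,w\,\omega$. The contracted graph $\Gamma/a$ is given the ordering $\omega$, the merged vertex being named $u$. For a tadpole $a$ we put $\Gamma/a=0$. The Koszul rule gives the two familiar identities
\begin{align}
\Gamma/a/a'&=-\Gamma/a'/a &&\text{for distinct edges $a,a'$},\label{eq:S1}\\
\Gamma/a&=-\Gamma/a' &&\text{for the two edges $a,a'$ at a passing vertex}.\label{eq:S2}
\end{align}

\subsection{Decorated graph complexes}
\begin{definition}
A \emph{decorating algebra} is a unital commutative dg algebra $A$ in non-negative homological degrees, together with three dg ideals $A^t$, $A^s$ and $A^\ell$. They apply to targets, sources and leaves respectively. For a vertex $u$, let $A_u$ be the intersection of the ideals that apply to $u$, with $A_u=A$ if none does. Put
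\[
\C'(A)=\bigoplus_\Gamma\Big(\bigotimes_{u\in V(\Gamma)}A_u\otimes\K\Gamma\Big)_{\Aut(\Gamma)},\qquad
\partial(f\otimes\Gamma)=df\otimes\Gamma+(-1)^{|f|}\sum_{a\in E(\Gamma)}f/a\otimes\Gamma/a .
\]
Here $\Gamma$ runs over isomorphism classes of graphs, $\K\Gamma$ is the line spanned by its orderings, and $f/a$ multiplies the decorations at the two ends of $a$. A decorated graph is \emph{degenerate} if some passing vertex is decorated by $1$. The complex $\C(A)$ is the quotient of $\C'(A)$ by the degenerate graphs.
\end{definition}

This is well defined. If contracting $a:u\to w$ produces a target, then $w$ was a target. If it produces a source, then $u$ was a source. If it produces a leaf, then $u$ or $w$ was a leaf. Hence the product of the two decorations lies in the required ideal. We have $\partial^2=0$ by \eqref{eq:S1}, and the degenerate graphs span a subcomplex by \eqref{eq:S2}. In $\C(A)$ the passing vertices are decorated by $A/\K$.

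A map of dg algebras $A\to B$ that sends $A_u$ into $B_u$ for every kind of vertex induces a chain map $\C(A)\to\C(B)$. In each degree of $\C(A)$ the number of vertices is bounded, so the filtrations used below are bounded in each degree.

\subsection{The directed Kontsevich graph complex}\label{sec:G}
Let $b\geq2$, and take $A=\K$ with $A^\ell=0$. The four choices of $A^t$ and $A^s$ give complexes of undecorated graphs with no leaves and no passing vertices. Their duals are, by definition, the loop number $b$ parts of the complexes in the introduction:
\[
\begin{array}{cc|c|l|l}
A^t&A^s&\C(A)&\text{further condition}&\text{dual}\\ \hline
\K&\K&\G&\text{none}&\dGC_k\\
\K&0&\G_x&\text{no sources}&\dGC_k/\dGC_k^s\\
0&\K&\G_y&\text{no targets}&\dGC_k/\dGC_k^t\\
0&0&\G_0&\text{no sources or targets}&\dGC_k^\circlearrowleft
\end{array}
\]
The map $P$ is dual to the pair of inclusions $\G_x,\G_y\subset\G$.

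For $b=1$ we use instead the complex $\Pol$ of all directed polygons, with passing vertices allowed and with edge contraction as differential. Its subcomplex $\Pol_0$ is spanned by the directed cycles. These are the polygons with no source, or equivalently with no target.

\section{The derivation complex as a decorated graph complex}

\subsection{The predual of $\Der$}
Let $\W$ be spanned by the ordered admissible hairy graphs with unlabelled hairs, the hairs now carrying no degree and no sign. Let $w$ be a leaf of such a graph $\Gamma$, with edge $a$. Deleting $w$ and its hairs turns $a$ into a hair at the neighbour of $w$. Denote the result by $\Gamma\setminus w$, and give it the ordering of $\Gamma/a$. Put
\begin{equation}\label{eq:dW}
\partial\Gamma=\sum_{\text{edges }a}\Gamma/a-\sum_{\text{leaves }w}\Gamma\setminus w .
\end{equation}
Let $\W_x\subset\W$ be spanned by the graphs with no in-hairs, and $\W_y$ by those with no out-hairs.

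\begin{proposition}\label{prop:predual}
We have $\Der_b\cong\W^*$ as complexes, and $\Der_b^+$ is the annihilator of $\W_x+\W_y$.
\end{proposition}
\begin{proof}
Suppose $\Gamma$ occurs in $D(c_{m,n})$. The hairs of $\Gamma$ and those of $c_{m,n}$ contribute the same degree and the same sign representation. So $|D|=|\Gamma|$, and equivariance says that the coefficient of $\Gamma$ does not depend on the labelling of its hairs. Let $\langle D,\Gamma\rangle$ be this coefficient times the number of automorphisms of $\Gamma$ that fix all hairs. This pairing identifies $\Der_b$ with $\W^*$, and the description of $\Der_b^+$ is immediate.

The term $d\circ D$ splits a vertex and prefixes $a\,w$ to the ordering. It is thus the transpose of the first sum in \eqref{eq:dW}. A term of $D(dc_{m,n})$ is obtained from $a\,w\,u$ by substituting a graph for one vertex and keeping the other as an admissible corolla. So it is a graph with a leaf attached to one of its hairs. Moving $D$ past the edge and the leaf, of total degree one, gives the sign $(-1)^{|D|}$. The resulting ordering is the one for which contracting $a$ returns the ordering of the substituted graph. A leaf carries hairs, so it is fixed by all the automorphisms counted above. Hence $(-1)^{|D|}D\circ d$ is the transpose of the second sum.
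\end{proof}

\subsection{A change of basis at the leaves}
Consider the decorating algebra
\[
R=\K[x,y],\qquad R^t=(x),\qquad R^s=(y),\qquad R^\ell=(x-1,y-1),
\]
concentrated in degree zero. Give the subalgebras $R_x=\K[x]$ and $R_y=\K[y]$ the ideals obtained by intersection. In particular $R_x^s=0$ and $R_y^t=0$.

Record $m$ out-hairs and $n$ in-hairs at a vertex by the monomial $g=x^my^n$. For a leaf, put $z=x$ if it is a target and $z=y$ if it is a source. Define $\sigma:\W\to\C(R)$ by decorating each leaf by $g-z$ and every other vertex by $g$.

\begin{proposition}\label{prop:sigma}
The map $\sigma$ is an isomorphism of complexes. It restricts to isomorphisms $\W_x\cong\C(R_x)$ and $\W_y\cong\C(R_y)$.
\end{proposition}
\begin{proof}
At a passing vertex the admissible monomials are the non-constant ones, and they form a basis of $R/\K$. At any other vertex $u$ of valence at least two they form a basis of $R_u$. At a leaf they are the multiples $g\neq z$ of $z$, and the differences $g-z$ form a basis of $(z)\cap R^\ell$. So $\sigma$ is bijective, and the same holds in one variable.

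Contracting an edge between two non-leaves produces a non-leaf, and this commutes with $\sigma$. Now let $a$ join a leaf with monomial $g$ to a vertex with monomial $f$, which is not a leaf. The two terms of \eqref{eq:dW} belonging to $a$ put
\[
fg-fz=f\cdot(g-z)
\]
at the merged vertex. This is the result of contracting $a$ after applying $\sigma$. If the merged vertex is itself a leaf, then $\sigma$ subtracts the same monomial from $fg$ and from $fz$, so their difference is unchanged. Hence $\sigma\partial=\partial\sigma$.
\end{proof}

\section{Reducing $\C(R)$ to a complex of two-coloured graphs}

\subsection{The Koszul retraction}
Let $T=\K\epsilon_0\times\K\epsilon_1$, with $\epsilon_0,\epsilon_1$ orthogonal idempotents, and let
\[
\rho:R\to T,\qquad\rho(f)=f(0,0)\,\epsilon_0+f(1,1)\,\epsilon_1 .
\]
Give $T$ the images of the ideals of $R$, so that $T^t=T^s=\K\epsilon_1$ and $T^\ell=\K\epsilon_0$. Let $T_x$ and $T_y$ be the same algebra with the images of the ideals of $R_x$ and $R_y$. They differ from $T$ only in that $T_x^s=0$ and $T_y^t=0$.

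\begin{proposition}\label{prop:key}
The maps $\C(R)\to\C(T)$, $\C(R_x)\to\C(T_x)$ and $\C(R_y)\to\C(T_y)$ induced by $\rho$ are quasi-isomorphisms.
\end{proposition}

The third case is symmetric to the second. For the first two we adjoin generators $\xi,\eta$ of degree one and form the decorating algebras
\[
\begin{array}{l|l|l|l|l}
A&\text{differential}&A^t&A^s&A^\ell\\ \hline
\tR=R\otimes\Lambda(\xi,\eta)\rule{0pt}{2.8ex}&d\xi=x(y-1),\ \ d\eta=y(x-1)&(x,\xi)&(y,\eta)&(x-1,y-1,\xi,\eta)\\
\tR_x=R_x\otimes\Lambda(\xi)&d\xi=x(x-1)&(x,\xi)&0&(x-1,\xi)
\end{array}
\]
Extend $\rho$ to $\tilde\rho:\tR\to T$ and $\tilde\rho:\tR_x\to T_x$ by sending $\xi$ and $\eta$ to zero. The proposition will follow from two lemmas.

\begin{lemma}\label{lem:koszul}
The maps $\tilde\rho:\C(\tR)\to\C(T)$ and $\tilde\rho:\C(\tR_x)\to\C(T_x)$ are quasi-isomorphisms.
\end{lemma}
\begin{proof}
Filter by the number of vertices. Only the differential of the decorations survives in the associated graded complex. By the K\"unneth formula and Maschke's theorem, it suffices to show that $\tilde\rho$ is a quasi-isomorphism on the decorations of each kind of vertex.

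The polynomials $x(y-1)$ and $y(x-1)$ are coprime, so they form a regular sequence. They generate the ideal $(x-y,x^2-x)=\ker\rho$. Hence $\tR\to T$ is a quasi-isomorphism, and so is $\tR/\K\to T/\K$.

The quotient $\tR/\tR^t$ is $\K[y]\otimes\Lambda(\eta)$ with $d\eta=-y$, and it maps quasi-isomorphically to $T/T^t=\K$. Therefore $\tR^t\to T^t$ is a quasi-isomorphism. Next, $\tR/\tR^\ell=\K=T/T^\ell$ and $\tR^t+\tR^\ell=\tR$. Thus
\[
\tR/(\tR^t\cap\tR^\ell)=\tR/\tR^t\times\tR/\tR^\ell\longrightarrow T
\]
is a quasi-isomorphism, and $\tR^t\cap\tR^\ell$ is acyclic. This matches $T^t\cap T^\ell=0$. The case of sources is symmetric.

For $\tR_x$ the argument is the same. Here $\tR_x$ is the Koszul resolution of $\K[x]/(x^2-x)$, the quotient $\tR_x/\tR_x^t$ is already $\K$, and the ideals for sources are zero on both sides.
\end{proof}

\begin{lemma}\label{lem:retract}
The map $\iota:\C(R)\to\C(\tR)$ induced by the inclusion has a left inverse $r$ that is a chain map and satisfies $\rho\circ r=\tilde\rho$. The same holds for $R_x$.
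\end{lemma}
\begin{proof}
Consider a decorated graph $f\theta_1\cdots\theta_j\otimes\Gamma$, where $f$ assigns a polynomial to each vertex and each $\theta_i$ is a copy of $\xi$ or $\eta$ at some vertex $u_i$. Replace $\theta_i$ by a new leaf decorated by the polynomial $d\theta_i$. Join this leaf to $u_i$ by an edge $a_i$, which leaves $u_i$ if $\theta_i=\xi$ and enters $u_i$ if $\theta_i=\eta$. Order the new graph $\Gamma'$ so that
\[
\Gamma'/a_1/a_2/\cdots/a_j=\Gamma ,
\]
and let $r(f\theta_1\cdots\theta_j\otimes\Gamma)$ be $\Gamma'$ with these decorations. This recipe makes sense for any word in the odd variables, and by \eqref{eq:S1} it is alternating in the letters. So $r$ is well defined and preserves degrees.

We check that $r$ maps $\C'(\tR)$ into $\C'(R)$. The new leaves are allowed, since $d\xi\in R^t\cap R^\ell$ and $d\eta\in R^s\cap R^\ell$. An old vertex that is a target of $\Gamma'$ was a target of $\Gamma$ and carried no $\xi$. Its decoration was in $(x,\xi)$, so its polynomial is in $(x)$. Sources are symmetric. An old vertex that is a leaf of $\Gamma'$ was a leaf of $\Gamma$ and carried no odd variable, so its polynomial is in $R^\ell$. Degenerate graphs are sent to degenerate graphs.

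Contracting the new edge $a_i$ multiplies the polynomial at $u_i$ by $d\theta_i$. Contracting an old edge $a$ commutes with attaching the leaves. By \eqref{eq:S1} the signs are $(-1)^{i-1}$ and $(-1)^j$ respectively. These are exactly the terms and signs of $r\partial(f\theta_1\cdots\theta_j\otimes\Gamma)$. Thus $r$ induces a chain map $\C(\tR)\to\C(R)$.

For $j=0$ the map $r$ changes nothing, so $r\circ\iota=\mathrm{id}$ and $\rho\circ r=\tilde\rho$ on these graphs. For $j>0$ both $\rho\circ r$ and $\tilde\rho$ vanish, because $\rho(d\theta_i)=0$. The proof for $R_x$ is the same with $\eta$ omitted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
On homology $\tilde\rho$ is bijective and $\iota$ is injective. So $\rho=\tilde\rho\circ\iota$ is injective on homology, and it is surjective on homology because $\rho\circ r=\tilde\rho$.
\end{proof}

\subsection{Removing passing vertices and mixed colours}
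The complex $\C(T)$ is spanned by graphs without leaves. Sources and targets have the colour $\epsilon_1$, passing vertices carry the class of $\epsilon_1$ in $T/\K$, and the other vertices have either colour. In $\C(T_x)$ there are moreover no sources, and in $\C(T_y)$ no targets. For $b=1$ all vertices are bivalent, so
\begin{equation}\label{eq:b1}
\C(T)=\Pol,\qquad\C(T_x)=\C(T_y)=\Pol_0 .
\end{equation}

\begin{proposition}\label{prop:colours}
Let $b\geq2$. The projections of $T$ onto $\K\epsilon_1$ and $\K\epsilon_0$ induce quasi-isomorphisms
\[
\C(T)\to\G\oplus\G_0,\qquad\C(T_x)\to\G_x\oplus\G_0,\qquad\C(T_y)\to\G_y\oplus\G_0 .
\]
\end{proposition}
\begin{proof}
Filter both sides by the number of non-passing vertices. The associated graded differential contracts only edges with a passing end. Since $b\geq2$, every graph arises from a unique coloured graph $\gamma$ without passing vertices by subdividing its edges. The summand belonging to $\gamma$ is the complex of $\Aut(\gamma)$-coinvariants in a tensor product with one factor for each edge of $\gamma$.

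Consider an edge whose ends have colours $\epsilon_i$ and $\epsilon_j$. Its factor has a basis $s_0,s_1,\dots$, where $s_n$ is the edge subdivided by $n$ passing vertices. We have $\epsilon_i\epsilon_1=i\,\epsilon_i$, and the $n+1$ contractions alternate in sign by \eqref{eq:S2}. So for $n\geq1$
\[
\partial s_n=\pm\Big(i+\sum_{m=1}^{n-1}(-1)^m+(-1)^nj\Big)s_{n-1}=
\begin{cases}\pm(i-j)\,s_{n-1}&n\text{ odd},\\ \pm(i+j-1)\,s_{n-1}&n\text{ even}.\end{cases}
\]
This complex is acyclic if $i\neq j$, and its homology is spanned by $s_0$ if $i=j$. As $\gamma$ is connected, the homology of the associated graded complex is spanned by the graphs of one colour with no passing vertices. Those of colour $\epsilon_1$ map isomorphically to $\G$, $\G_x$ or $\G_y$, and those of colour $\epsilon_0$ to $\G_0$.
\end{proof}

\section{Cohomology of $\Der$ and $\Der^+$}

\subsection{The cohomology of $\Der$}
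Let $b\geq2$. Propositions \ref{prop:sigma}, \ref{prop:key} and \ref{prop:colours} give quasi-isomorphisms
\begin{equation}\label{eq:three}
\W\to\G\oplus\G_0,\qquad\W_x\to\G_x\oplus\G_0,\qquad\W_y\to\G_y\oplus\G_0 ,
\end{equation}
compatible with the inclusions. The first component is evaluation at $(1,1)$. It forgets the hairs, and is zero on graphs with a leaf or a passing vertex. The second component is evaluation at $(0,0)$, which is the projection onto the graphs without hairs.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Dualize the first map in \eqref{eq:three}, apply Proposition \ref{prop:predual}, and take the product over $b\geq2$.
\end{proof}

The resulting map attaches hairs in all admissible ways to a graph of $\dGC_k$. It regards a graph of $\dGC_k^\circlearrowleft$ as a derivation supported on $c_{0,0}$.

\subsection{Describing $\Der^+$ as a mapping cone}\label{sec:cone}
\begin{proof}[Proof of Theorem \ref{thm:2}]
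Let $\overline\W$, $\overline\W_x$ and $\overline\W_y$ be the subcomplexes of graphs with at least one hair. They are the kernels of the surjective second components in \eqref{eq:three}. Hence the first components restrict to quasi-isomorphisms $\overline\W\to\G$, $\overline\W_x\to\G_x$ and $\overline\W_y\to\G_y$. Their duals form a commutative square
\[
\begin{array}{ccc}
\G^*&\xrightarrow{\ P\ }&\G_x^*\oplus\G_y^*\\[2pt]
{\scriptstyle\Phi}\big\downarrow\phantom{\scriptstyle\Phi}&&\phantom{\scriptstyle\Phi'}\big\downarrow{\scriptstyle\Phi'}\\[2pt]
\overline\W^*&\xrightarrow{\ Q\ }&\overline\W_x^*\oplus\overline\W_y^*
\end{array}
\]
whose vertical maps are quasi-isomorphisms. It induces a quasi-isomorphism $\Fib(P)\to\Fib(Q)$.

The restriction map $Q$ is surjective because $\overline\W_x\cap\overline\W_y=0$. Its kernel is $\Der_b^+$ by Proposition \ref{prop:predual}. So the inclusion $\Der_b^+\to\Fib(Q)$, $\alpha\mapsto(\alpha,0)$, is a quasi-isomorphism. Let $S$ be the linear section of $Q$ that extends a functional by zero on the other graphs. The formula
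\[
(\alpha,\beta)\longmapsto\alpha-SQ\alpha+\delta S\beta-S\delta\beta
\]
defines a chain map $\Fib(Q)\to\ker Q$ that is left inverse to this inclusion, and hence is a quasi-isomorphism. Composing the two maps and taking the product over $b\geq2$ proves the theorem.
\end{proof}

Explicitly, $(\gamma,\gamma')\in\Fib(P)$ is sent to the part of $\Phi\gamma+\delta S\Phi'\gamma'$ consisting of graphs with hairs of both kinds.

\subsection{Loop number one}
\begin{lemma}\label{lem:polygons}
The homology $H(\Pol_0)$ has one generator of degree $i-k$ for each odd $i\geq1$. The homology $H(\Pol)$ has one generator of degree $i-k$ for each $i\geq1$ with $i\equiv2k+1\bmod4$. The map $H(\Pol_0)\to H(\Pol)$ is surjective.
\end{lemma}
\begin{proof}
An $i$-gon has degree $i-k$. Rotating a directed $i$-cycle by one step gives the sign $(-1)^{i-1}$. So $\Pol_0$ has a basis of odd cycles, and its differential is zero.

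Reversing an edge $a$ multiplies $\Gamma/a$ by $(-1)^k$. In $\Pol$ we pass to the edges $\frac12(\rightarrow\pm(-1)^k\leftarrow)$, called positive and negative. A positive edge contracts as usual and a negative edge contracts to zero, so the number $N$ of negative edges is preserved. Let $h$ be the sum, over the $2N$ ends of negative edges, of the insertion of a positive edge at that end. Signs are chosen so that contracting the new edge gives back the polygon. By \eqref{eq:S1} we have $\partial h+h\partial=2N$.

Thus only the polygons with all edges positive contribute. Such an $i$-gon vanishes by rotation if $i$ is even. If $i$ is odd, a reflection acts on it by $(-1)^{(i-1)/2+k}$, so it is non-zero exactly when $i\equiv2k+1\bmod4$. It is the component with $N=0$ of the directed $i$-cycle, which gives the surjectivity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Propositions \ref{prop:sigma} and \ref{prop:key} and equation \eqref{eq:b1} give compatible quasi-isomorphisms $\W\to\Pol$, $\W_x\to\Pol_0$ and $\W_y\to\Pol_0$. The first formula now follows from Proposition \ref{prop:predual} and Lemma \ref{lem:polygons}.

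Every admissible graph with $b=1$ has a hair, since it has a vertex of valence at most two. The argument of Section \ref{sec:cone} therefore shows that $\Der^+_{b=1}$ is quasi-isomorphic to $\Fib(\Pol^*\to\Pol_0^*\oplus\Pol_0^*)$. This last map is injective on cohomology by the lemma. So $H(\Der^+_{b=1})$ is its cokernel on cohomology, with degrees raised by one. For odd $i$, the cokernel in degree $i-k$ has dimension $1$ if $i\equiv2k+1\bmod4$, and dimension $2$ otherwise.
\end{proof}

\subsection{The two copies of $\grt$}
Let $\GC_k$ be the Kontsevich complex of connected undirected graphs with no tadpoles and with all vertices at least trivalent, graded by $k(v-1)+(1-k)e$. We use the following published results.

\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item $H^0(\GC_2)\cong\grt$ \cite[Theorem 1.1]{W}.
\item For the versions of $\dGC_k$ and $\dGC^s_{k+1}$ without tadpoles, there are isomorphisms of graded vector spaces $H(\dGC_k)\cong H(\GC_k)\cong H(\dGC^s_{k+1})$ \cite[Appendix K]{W}, \cite[Corollary 1.2]{Z}.
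\end{enumerate}
\end{theorem}

Our complexes do contain tadpoles, so we check that this makes no difference.

\begin{lemma}\label{lem:tadpoles}
Forbidding tadpoles does not change the cohomology of $\dGC_k$ or of $\dGC_k^s$.
\end{lemma}
\begin{proof}
It suffices to show that, for $b\geq2$, the graphs with a tadpole span acyclic subcomplexes of $\G$ and of $\G_x$. Given a tadpole at $u$, move it to a new vertex $u'$ and add an edge $u'\to u$. Choose the ordering so that contracting this edge gives back the graph. Let $h$ be the sum of these operations over all tadpoles.

A vertex with a tadpole is at least trivalent. So $h$ creates no leaves and preserves degenerate graphs, and it clearly creates no sources. Thus it acts on $\G$ and $\G_x$. If $\Gamma$ has $N\geq1$ tadpoles, then \eqref{eq:S1} gives
\[
(\partial h+h\partial)\Gamma=N\Gamma+(\text{graphs with more than $N$ tadpoles}).
\]
As $N\leq b$, this null-homotopic map is invertible on both subcomplexes.
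\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
A graph in $\GC_3$ satisfies $2e\geq3v$, so its degree $3(v-1)-2e$ is at most $-3$. By Theorem \ref{thm:quoted} and Lemma \ref{lem:tadpoles} we get $H^{-1}(\dGC_3)=H^0(\dGC_3)=0$. Theorem \ref{thm:2} and the long exact sequence of $\Fib(P)$ now give
\[
H^0(\Der^+_{b\geq2}(\Ho_{1,1}^\circlearrowleft))\cong H^{-1}(\dGC_3/\dGC_3^s)\oplus H^{-1}(\dGC_3/\dGC_3^t).
\]
The same vanishing gives
\[
H^{-1}(\dGC_3/\dGC_3^s)\cong H^0(\dGC_3^s)\cong H^0(\GC_2)\cong\grt .
\]
Reversing all edges identifies the second summand with the first.
\end{proof}

\end{document}
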